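\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\OPT}{\mathtt{opt}}
\newcommand{\CLP}{\mathtt{clp}}
\newcommand{\SBFC}{\textup{\texttt{SBFC}}\xspace}
\newcommand{\mSBFC}{\textup{\texttt{matroid}-\texttt{SBFC}}\xspace}

\title{The Approximation Threshold of Stochastic Matroid Certification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Stochastic Boolean Function Certification} (\SBFC) over a matroid, a random spanning set of the $n$ elements is active, with arbitrary correlations. Elements are probed until an active basis is found, and the objective is the expected number of probes. Ghuge, Moondra and Singh showed that the best approximation ratio for the non-adaptive problem is $\Theta(\log n)$.

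We determine this ratio up to an additive term that vanishes as the rank $r$ grows. We give a randomized $(2H_r+O(1/\log r))$-approximation, where $H_r$ is the $r$th harmonic number. We show that $2H_r-\varepsilon$ is NP-hard for every fixed $r$, and that $(2-\varepsilon)\ln n$ is NP-hard in general. The threshold is therefore $2\ln n$, twice that of Set Cover. The same bounds in terms of $r$ hold for Submodular Ranking with values in $\{0,\dots,r\}$. For every fixed rank, we also show that the exact threshold for estimating the optimal cost is the integrality gap of a configuration LP.

For the adaptive Graph Probing problem, which asks for $k$ active edges, we improve the ratio from $O(\log k)$ to $6$. For hypergraphs of rank $\rho$ we improve it from $O(\rho^2\log k)$ to $3\rho$.
\end{abstract}

\section{Introduction}

Sequential testing asks how to learn the state of a system while inspecting few of its components. The classical models take the components to be independent. Ghuge, Moondra and Singh \cite{GMS26} recently studied a correlated model, \emph{Stochastic Boolean Function Certification} (\SBFC). In it, the system is known to work, and one must exhibit enough working components to prove this. They obtained logarithmic approximations in two settings, and we revisit both.

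\medskip
\noindent\textbf{Matroids under arbitrary correlations.}
Suppose that a certificate is a basis of a matroid of rank $r$ on $n$ elements. The main theorem of \cite{GMS26} gives an $O(\log n)$-approximation to the best fixed probing order, and rules out $o(\log n)$ by a reduction from Set Cover. The problem is also a case of Submodular Ranking \cite{AG11,BDHL26}, for which the best ratio we know of is $4(1+\ln r)$ \cite{ACN22}. This leaves a factor of four above the $\ln r$ threshold of Set Cover. We show that the answer is $2\ln r$, so both the algorithm and the lower bound have to be improved.

\medskip
\noindent\textbf{Correlations from latent variables.}
Suppose instead that the components are edges of a graph or hypergraph, activated by hidden independent vertices, and that a certificate consists of $k$ active edges. The adaptive algorithms of \cite{GMS26} lose a factor $\log k$ because they work in phases. We show that this loss can be avoided.

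\subsection{Problem definitions}

\noindent\textbf{Non-adaptive \mSBFC.}
The input is a matroid of rank $r\ge1$ on a set $U$ of $n$ elements, and a distribution $p$ over its spanning sets, called \emph{scenarios}. A set $A$ \emph{certifies} a scenario $S$ if $A\cap S$ contains a basis. The cost of an order of $U$ is the expected length of its shortest prefix that certifies $S\sim p$. The least cost of an order is denoted $\OPT$.

\medskip
\noindent\textbf{Submodular Ranking.}
Here $p$ is a distribution over monotone submodular functions $f:2^U\to\{0,\dots,r\}$ with $f(\emptyset)=0<f(U)$, each given by a value oracle. The \emph{cover time} of $f$ in an order is the length of the shortest prefix $A$ with $f(A)=f(U)$. The cost is the expected cover time. Taking $f(A)=\mathrm{rank}(A\cap S)$ gives \mSBFC.

\medskip
\noindent\textbf{Graph and Hypergraph Probing.}
The input is a hypergraph $(V,E)$ with edges of size at most $\rho$, an integer $k\ge 1$, and the means $p_v$ of independent Bernoulli variables $Y_v$, $v\in V$. An edge is \emph{active} if it contains a vertex with $Y_v=1$. Only edges can be probed. A policy probes adaptively until it has found $k$ active edges or has probed all edges, and its cost is the expected number of probes. The benchmark is the best adaptive policy. Graph Probing is the case of graphs.

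\medskip
Our non-adaptive algorithm needs only samples from $p$. Our lower bounds also hold with a \emph{joint probability oracle}, which returns $\Pr(U_1\subseteq S,\ U_0\cap S=\emptyset)$ for given $U_0,U_1\subseteq U$. We call $p$ \emph{explicit} if its scenarios and their probabilities are listed in the input. We write $H_r=\sum_{j=1}^r1/j$.

\subsection{Results and techniques}

\begin{theorem}\label{thm:alg}
There are numbers $c_r$ with $c_r\le 4H_r$ and $c_r\le 2H_r+O(1/H_r)$ such that non-adaptive \mSBFC of rank $r$ has a randomized $(c_r+\varepsilon)$-approximation algorithm for arbitrary distributions, running in time $\mathrm{poly}(n,r,1/\varepsilon)$. The same holds for Submodular Ranking with values in $\{0,\dots,r\}$.
\end{theorem}

We round a time-indexed LP by giving each element an exponential clock, whose speed is obtained from the LP through a kernel, as in \cite{BBFT21}. A martingale argument compares every scenario with the wait for $r$ independent clocks. If the kernel is convex, the ratio then reduces to a single expectation.

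\begin{theorem}\label{thm:hard}
Fix $\varepsilon>0$. Even for partition matroids, it is NP-hard to approximate non-adaptive \mSBFC
\begin{enumerate}
\item[(a)] within $2H_r-\varepsilon$, for every fixed rank $r$ and explicit distributions;
\item[(b)] within $(2-\varepsilon)\ln n$, for unbounded rank and succinctly described distributions whose sampling and joint probability oracles run in polynomial time.
\end{enumerate}
\end{theorem}

Since $r\le n$, the best ratio of a randomized polynomial-time algorithm is $(2\pm o(1))\ln n$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. As a function of the rank, it is $2H_r+O(1/\log r)$.

The reduction has one Set Cover gadget in the style of \cite{Fei98} for each of the $r$ parts of the matroid. The gadgets share a hash function that assigns a time slot to every label of a projection game. In a satisfiable game, all $r$ parts are hit in the slot of the correct label, which on average is halfway through the planted solution. In a game of small value, the shared function is of no use, and one waits for the last of $r$ independent events. The first effect gives the factor $2$ and the second gives $H_r$.

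The same gadget turns any integrality gap into NP-hardness. Let $\gamma_r$ be the integrality gap, over instances of rank $r$, of the configuration LP defined in Section~\ref{sec:exact}.

\begin{theorem}\label{thm:exact}
Fix $r\ge1$ and consider explicit distributions. The optimal cost of non-adaptive \mSBFC of rank $r$ can be estimated within a factor $\gamma_r$ in polynomial time. Estimating it within $\gamma_r-\varepsilon$ is NP-hard for every $\varepsilon>0$. Moreover, $2H_r\le\gamma_r\le c_r$.
\end{theorem}

We do not have a closed form for $\gamma_r$ when $r\ge2$. For constructing an order, as opposed to estimating the optimal cost, we prove only the ratio $c_r+\varepsilon$.

Our last result improves the ratios $O(\log k)$ and $O(\rho^2\log k)$ of \cite{GMS26}.

\begin{theorem}\label{thm:gp}
There is a deterministic polynomial-time adaptive $3\rho$-approximation algorithm for Hypergraph Probing. In particular, Graph Probing has a $6$-approximation.
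\end{theorem}

We keep the exploration step of \cite{GMS26}, which restores independence after an active edge is seen. We replace their phases by one set of dual prices that is maintained throughout the run. We do not know whether the linear dependence on $\rho$ is necessary.

\section{Related work}

Rank one is Min-Sum Set Cover, whose threshold is $4$ \cite{FLT04}. Theorem~\ref{thm:alg} recovers this ratio. Uniform matroids lead to Generalized Min-Sum Set Cover. For that problem, the knapsack cover LP of \cite{BGK10} was rounded with ratio $4.642$ in \cite{BBFT21}, then $4.509$ in \cite{BZ26}, and recently $4$ in \cite{SXZ26}. Our results concern general matroids and do not improve these. Kernel rounding is due to \cite{BBFT21}. Our main kernel joins continuous versions of their harmonic kernel and of the kernel used in \cite{BZ26} for Min-Latency Set Cover.

Azar and Gamzu \cite{AG11} introduced Submodular Ranking and proved logarithmic upper and lower bounds. The ratio $4(1+\ln r)$ follows from the more general adaptive result of \cite{ACN22}. Brody et al.\ \cite{BDHL26} observed that a reduction to Submodular Ranking gives another $O(\log n)$-approximation for \mSBFC. Our covering inequalities are those of Wolsey \cite{Wol82}. Analyzing them with Poisson clocks goes back to \cite{CCPV07} and is also the approach of \cite{GMS26}, where the expected rank is bounded. We bound the probability of full rank directly. We solve the LP by round-or-cut \cite{CFLP00}, searching for violated inequalities along random chains in the spirit of \cite{GL20}.

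The $\ln n$ threshold of Set Cover is due to \cite{Fei98,DS14}. A factor $2$ of the kind we exploit appears in the hardness of precedence-constrained scheduling under a variant of the Unique Games Conjecture \cite{BK09}. Theorem~\ref{thm:exact} is analogous to Raghavendra's conversion of integrality gaps into Unique Games hardness \cite{Rag08}. Our reductions need only ordinary projection games. The prices in Section~\ref{sec:gp} follow the Adaptive Dual Greedy method of \cite{DHK16}.

\section{Non-adaptive \SBFC}\label{sec:na}

We prove Theorems~\ref{thm:alg}, \ref{thm:hard} and \ref{thm:exact} in that order. Throughout, $H=H_r$, and $Z$ is the maximum of $r$ independent exponential variables of mean $1$. Equivalently, $Z$ is a sum of independent exponentials of rates $1,\dots,r$. Thus
\[
\Pr(Z\le z)=(1-e^{-z})^r,\qquad \E Z=H,\qquad \Var Z=\sum_{j\le r}j^{-2}\le\min(2,H^2).
\]

\subsection{Randomized rounding algorithm}\label{sec:round}

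We work with Submodular Ranking. Let $f_T(e)=f(T\cup\{e\})-f(T)$ and $D_f(T)=f(U)-f(T)$. The variable $x_{e,t}$ says that $e$ is in position $t$, and $x_{e,\le t}=\sum_{t'\le t}x_{e,t'}$. The variable $a_{f,t}$ says that $f$ is covered by time $t$. With $m_f=\sum_{t=0}^{n-1}(1-a_{f,t})$, the relaxation is
\begin{align}
\min\ &\sum_f p_f\,m_f\quad\text{s.t.}\tag{LP}\label{lp}\\
&\sum_{e}f_T(e)\,x_{e,\le t}\ge D_f(T)\,a_{f,t}&&\forall f,\ T\subseteq U,\ t\in[n],\label{eq:cover}\\
&0=a_{f,0}\le a_{f,1}\le\dots\le a_{f,n}=1&&\forall f,\label{eq:mono}\\
&x\text{ is doubly stochastic.}\label{eq:ds}
\end{align}
Constraint \eqref{eq:cover} is valid because a set $A$ with $f(A)=f(U)$ has $\sum_{e\in A}f_T(e)\ge D_f(T)$ by submodularity. For matroids, this is the LP of \cite{GMS26} with every element required to be scheduled exactly once.

A \emph{schedule} is a family of continuous non-decreasing functions $y_e:[0,\infty)\to[0,\infty)$, $e\in U$, with $\sum_e y_e(\tau)\le\tau$ for all $\tau$. It defines a random order as follows. Draw independent exponentials $\xi_e$ of mean $1$. Let $e$ \emph{arrive} at time $\tau_e=\inf\{\tau:y_e(\tau)\ge\xi_e\}$, and sort the elements by arrival time, with those that never arrive placed last. Finite arrival times are almost surely distinct. Let $\tau_f$ be the first time at which the arrived elements cover $f$.

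The first lemma passes from time to probes without any loss from conditioning.

\begin{lemma}\label{lem:wald}
For every schedule, every $f$ and every $\Lambda>0$, the expected cover time of $f$ is at most $\E\min(\tau_f,\Lambda)+n\Pr(\tau_f>\Lambda)$.
\end{lemma}

\begin{proof}
Let $\sigma=\min(\tau_f,\Lambda)$, and let $\sigma_e$ be the value it would take if $e$ never arrived. Then $\sigma_e$ is independent of $\xi_e$, and $\min(\tau_e,\sigma_e)\le\sigma\le\sigma_e$. For a constant $c\ge 0$ we have $\Pr(\xi_e\le c)=\E\min(\xi_e,c)$. Conditioning on $\sigma_e$ therefore gives
\[
\Pr(\tau_e\le\sigma)\le\Pr\big(\xi_e\le y_e(\sigma_e)\big)=\E\min\big(\xi_e,y_e(\sigma_e)\big)=\E\,y_e\big(\min(\tau_e,\sigma_e)\big)\le\E\,y_e(\sigma).
\]
Summing over $e$, the expected number of arrivals by time $\sigma$ is at most $\E\sigma$. If $\tau_f\le\Lambda$, this number of arrivals is the cover time. Otherwise the cover time is at most $n$.
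\end{proof}

The second lemma says that no function is harder to cover than $r$ separate requirements.

\begin{lemma}\label{lem:sample}
Let $y\in\R^U_{\ge0}$ and $z\ge0$. Call $T$ \emph{bad} if $\sum_e y_ef_T(e)<zD_f(T)$. For $s\in[0,1]$, let $R_s=\{e:\xi_e\le sy_e\}$. Then
\[
\Pr\big(R_1\text{ covers }f,\text{ or some }R_s\text{ is bad}\big)\ge(1-e^{-z})^r.
\]
\end{lemma}

\begin{proof}
The process $R_s$ is a Markov chain in which each absent element $e$ joins at rate $y_e$. Let $b=b(s)=1-e^{-z(1-s)}$, so that $b'=-z(1-b)$. Let $\Phi(s,T)=b(s)^{D_f(T)}$, where $0^0=1$. For integers $0\le d\le D$ with $D\ge1$, telescoping gives $b^{D-d}-b^D\ge d\,b^{D-1}(1-b)$. Hence, at a set $T$ that is not bad and has $D=D_f(T)\ge1$, the drift of $\Phi$ is
\[
-zDb^{D-1}(1-b)+\sum_e y_e\big(b^{D-f_T(e)}-b^D\big)\ge b^{D-1}(1-b)\Big(\sum_e y_ef_T(e)-zD\Big)\ge0.
\]
If $D=0$, the drift is zero. So $\Phi(s,R_s)$, stopped at the first bad set, is a submartingale with values in $[0,1]$. It starts at $(1-e^{-z})^{f(U)}\ge(1-e^{-z})^r$. Since $b(1)=0$, it ends at $0$ unless the event in the lemma occurs.
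\end{proof}

\paragraph{The rounding.}
A \emph{kernel} is a continuous, convex, strictly decreasing function $\varphi:[0,\infty)\to(0,\infty)$ with integral $1$. Its \emph{ratio} is $c(\varphi)=\E[1/\varphi(Z)]$. Let $g=\varphi^{-1}$ on $(0,\varphi(0)]$, and let $g=0$ beyond $\varphi(0)$. Then $g$ is convex and non-increasing, and its integral is also $1$. Given $(x,a)$ satisfying \eqref{eq:mono} and \eqref{eq:ds}, we output the random order defined by
\begin{equation}\label{eq:schedule}
y_e(\tau)=\sum_{t=1}^n x_{e,t}\,g(t/\tau),\qquad y_e(0)=0.
\end{equation}
This is a schedule, because $\sum_e y_e(\tau)=\sum_t g(t/\tau)\le\int_0^\infty g(t/\tau)\,dt=\tau$.

It will be useful not to assume \eqref{eq:cover}. Let $\nu_f(\tau)$ be the probability that the chain of sets $\{e:\xi_e\le sy_e(\tau)\}$, $s\in[0,1]$, contains a set $T$ for which \eqref{eq:cover} fails for $f$ and some $t$. For a feasible solution, $\nu_f=0$.

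\begin{lemma}\label{lem:tail}
For every $f$ and $\tau>0$, we have $\Pr(\tau_f>\tau)\le\Pr\big(m_f/\varphi(Z)>\tau\big)+\nu_f(\tau)$. If $(x,a)$ is feasible, the expected cover time of $f$ is at most $c(\varphi)\,m_f$.
\end{lemma}

\begin{proof}
Let $\Delta_t=g(t/\tau)-g((t+1)/\tau)$ for $t<n$, and let $\Delta_n=g(n/\tau)$. These numbers are non-negative, and $y_e(\tau)=\sum_t\Delta_tx_{e,\le t}$. The differences $a_{f,t}-a_{f,t-1}$ form a distribution on $[n]$ with mean $m_f$. By Jensen's inequality,
\[
\sum_t\Delta_ta_{f,t}=\sum_t(a_{f,t}-a_{f,t-1})\,g(t/\tau)\ge g(m_f/\tau).
\]
So a set $T$ that satisfies \eqref{eq:cover} for all $t$ is not bad for $y=y(\tau)$ and $z=g(m_f/\tau)$. Lemma~\ref{lem:sample} gives $\Pr(\tau_f>\tau)\le\Pr(Z>g(m_f/\tau))+\nu_f(\tau)$. Almost surely, $Z>g(m_f/\tau)$ if and only if $\varphi(Z)<m_f/\tau$. This proves the first claim.

If $\nu_f=0$, integrating over $\tau$ gives $\E\tau_f\le c(\varphi)m_f$. Now let $\Lambda\to\infty$ in Lemma~\ref{lem:wald}.
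\end{proof}

Since $Z$ is concentrated near $H$, we want $\varphi(H)$ to be large. Among convex functions of integral $1$, the best choice is the triangle that vanishes at $2H$. We add an exponential tail so that the ratio is finite.

\begin{lemma}\label{lem:kernel}
For every $r$ there is a kernel whose ratio $c_r$ satisfies $c_r\le4H$ and $c_r\le2H+O(1/H)$.
\end{lemma}

\begin{proof}
We take the better of two kernels. The first is $\varphi(z)=e^{-z/\beta}/\beta$ with $\beta=H+1$. Using $1-u/j\ge(1-u)^{1/j}$,
\[
c(\varphi)=\beta\prod_{j\le r}\Big(1-\frac1{j\beta}\Big)^{-1}\le\beta\Big(1-\frac1\beta\Big)^{-H}=H\Big(1+\frac1H\Big)^{H+1}\le4H.
\]
For the second bound we may assume $H\ge4$. Let
\[
\psi(z)=\begin{cases}2H-z&\text{if }z\le2H-2,\\ 2e^{H-1-z/2}&\text{if }z\ge2H-2.\end{cases}
\]
This function is convex and has integral $2H^2+2$, so $\varphi=\psi/(2H^2+2)$ is a kernel. Put $X=Z-H$. If $X\le H/2$, then
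\[
\frac1{\psi(Z)}=\frac1{H-X}=\frac1H+\frac X{H^2}+\frac{X^2}{H^2(H-X)}\le\frac1H+\frac X{H^2}+\frac{2X^2}{H^3},
\]
and the last expression is positive for all real $X$. If $X>H/2$, then $1/\psi(Z)\le\frac12e^{X/2}$. Since $\Pr(X>u)\le re^{-H-u}\le e^{-u}$, this case contributes at most $e^{-H/4}$ to the expectation. Using $\E X=0$ and $\E X^2\le2$,
\[
c(\varphi)\le(2H^2+2)\Big(\frac1H+\frac4{H^3}+e^{-H/4}\Big)=2H+O(1/H).\qedhere
\]
\end{proof}

It remains to deal with the exponential size of \eqref{lp}. The next lemma, proved in Appendix~\ref{app:solve}, completes the proof of Theorem~\ref{thm:alg}.

\begin{lemma}\label{lem:solve}
In randomized time $\mathrm{poly}(n,r,1/\varepsilon)$, one can compute a doubly stochastic $x$ such that the order given by \eqref{eq:schedule}, with the kernel of Lemma~\ref{lem:kernel}, has expected cost at most $(c_r+\varepsilon)\OPT$.
\end{lemma}

\subsection{Hardness lower bound}\label{sec:hard}

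A \emph{projection game} consists of vertex sets $V$ and $W$, label sets $\Sigma_v$ and $\Sigma_w$, and a distribution over edges $(v,w)$. Each edge carries a possibly partial map $\pi:\Sigma_v\to\Sigma_w$. The \emph{value} of the game is the maximum over labelings $\ell$ of $\Pr(\pi(\ell(v))=\ell(w))$. Randomized labelings do no better. We use the following known results. In both, we may take the edge distribution to be uniform on a multigraph, by rounding weights if necessary.

\begin{lemma}[\cite{Raz98,DS14}]\label{lem:pcp}
It is NP-hard to distinguish projection games of value $1$ from those of value at most $s$, in each of the following settings:
\begin{enumerate}
\item[(a)] $s>0$ is any constant, and the label sets have size bounded by a function of $s$;
\item[(b)] $s=(\log N)^{-3}$, and the game and its label sets have size at most $N$.
\end{enumerate}
\end{lemma}

Call a game \emph{$M$-normal} if it has three properties.
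\begin{enumerate}
\item[(i)] The marginal distribution of $v$ is uniform on $V$.
\item[(ii)] Every $F:V\to\R$ satisfies $\Var_w\big(\E[F(v)\mid w]\big)\le\Var(F)/M$.
\item[(iii)] Each adjacent pair $(v,w)$ carries a single map $\pi_{vw}$, which is total and onto.
\end{enumerate}
The following lemma is proved in Appendix~\ref{app:normal}.

\begin{lemma}\label{lem:normal}
Fix $M$. Given a game from Lemma~\ref{lem:pcp}, one can in polynomial time either conclude that its value is less than $1$, or transform it into an $M$-normal game. The transformation preserves value $1$ and never increases the value.
\end{lemma}

\paragraph{The gadget.}
Fix an integer $q>10$, put $\delta=1/q$, and take a $4q^{11}$-normal game. Let
\[
\Gamma=\{(j,v,\ell):j\in[q],\ v\in V,\ \ell\in\Sigma_v\}.
\]
We think of $j$ as a time slot. Given $w\in W$ and $h:\Sigma_w\to[q]$, we define a random subset of $\Gamma$. Draw $v_1,\dots,v_q$ independently from the distribution of $v$ given $w$. Draw a uniformly random function $b:\Sigma_w\to[q]$. Let
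\[
P(w,h)=\big\{(h(a),v_{b(a)},\ell):a\in\Sigma_w,\ \pi_{v_{b(a)}w}(\ell)=a\big\}.
\]
This set is never empty, by (iii). If a labeling $\ell^*$ satisfies all edges, then
\begin{equation}\label{eq:complete}
P(w,h)\text{ always meets }\Gamma_{h(\ell^*(w))},\qquad\text{where }\Gamma_j=\{(j,v,\ell^*(v)):v\in V\}.
\end{equation}
The sets $\Gamma_j$ have total size $q|V|$. In contrast, the next lemma shows that in a game of small value, a set of size $\lambda q|V|$ is missed with probability at least about $e^{-\lambda}$. The point is that this holds for most individual pairs $(w,h)$, and not only on average.

\begin{lemma}\label{lem:sound}
Let $L\ge1$ and $0\le\lambda\le qL$, and suppose that the game has value at most $s=1/(4q^{14}L^2)$. Let $A_1,\dots,A_m\subseteq\Gamma$ have average size at most $\lambda q|V|$. Draw $w$ from its marginal, and then draw $h$ with uniform and pairwise independent values. With probability at least $1-3\delta$ over $(w,h)$,
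\[
\frac1m\sum_{i=1}^m\Pr\big(P(w,h)\cap A_i=\emptyset\mid w,h\big)\ge\exp\Big(-\frac{\lambda+3\delta L}{(1-\delta)^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $i$ be an independent uniform index in $[m]$, and let $K=2q^5L$, so that $K^2s=\delta^4$. Call $(i,v)$ \emph{light} if the list $\{(j,\ell):(j,v,\ell)\in A_i\}$ has at most $K$ entries. Let $A_i(v)$ be this list if $(i,v)$ is light, and the empty set otherwise. The average list size is at most $\lambda q\le q^2L$, so a random pair fails to be light with probability at most $\delta^3/2$. We establish three estimates, each of which fails with probability at most $\delta$.

\emph{Lists rarely collide.} Let $G$ be the event that all pairs $(i,v_c)$, $c\in[q]$, are light, and that the $q$ sets $\{\pi_{v_cw}(\ell):(j,\ell)\in A_i(v_c)\}$ are pairwise disjoint. For a fixed $i$, consider the following labeling. Each $v$ takes the label in a random entry of $A_i(v)$. Each $w$ samples a neighbor $v'$ and projects the label in a random entry of $A_i(v')$. (An empty list gives an arbitrary label.) This labeling satisfies at most an $s$ fraction of the edges, so two given sets among the $q$ intersect with probability at most $K^2s$. Therefore $\Pr(\overline G)\le q\delta^3/2+\binom q2\delta^4\le\delta^2$. By Markov's inequality, except with probability $\delta$,
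\begin{equation}\label{eq:s1}
\alpha(w):=\Pr(G\mid w)\ge1-\delta.
\end{equation}

\emph{Few vertices $w$ see long lists.} Let $F(v)=\E_i|A_i(v)|/q$ and $\bar F(w)=\E[F(v)\mid w]$. Then $0\le F\le K/q$ and $\E F\le\lambda$. By (ii), $\Var\bar F\le(K/q)^2/(4q^{11})=\delta^3L^2$. By Chebyshev's inequality, except with probability $\delta$,
\begin{equation}\label{eq:s2}
\bar F(w)\le\lambda+\delta L.
\end{equation}

\emph{The function $h$ thins the lists evenly.} Define
\[
\beta_w(a,j)=\Pr\big(\text{some }(j,\ell)\in A_i(v)\text{ has }\pi_{vw}(\ell)=a\mid w\big),\qquad d(w,h)=\sum_{a\in\Sigma_w}\beta_w(a,h(a)),
\]
where the probability is over $i$ and $v$. We have $\sum_{a,j}\beta_w(a,j)\le q\bar F(w)\le K$. Hence $\E_hd(w,h)\le\bar F(w)$, and pairwise independence gives
\[
\Var_h\,d(w,h)\le\frac1q\sum_{a,j}\beta_w(a,j)^2\le\frac Kq\max_{a,j}\beta_w(a,j).
\]
Label each $w$ by the $a$ that attains this maximum, and label each $v$ from a random entry of $A_i(v)$ for a random $i$. This shows that $\E_w\max_{a,j}\beta_w(a,j)\le Ks$. So $\E_w\Var_h\,d(w,h)\le\delta^5$. By Chebyshev's inequality, except with probability $\delta$,
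\begin{equation}\label{eq:s3}
d(w,h)\le\bar F(w)+\delta L.
\end{equation}

Now fix $(w,h)$ satisfying \eqref{eq:s1}--\eqref{eq:s3}. Let $Q_c$ be the set of $a\in\Sigma_w$ for which some $(h(a),\ell)\in A_i(v_c)$ has $\pi_{v_cw}(\ell)=a$. The total size $J=\sum_c|Q_c|$ has expectation $q\,d(w,h)$. On the event $G$, the set $P(w,h)$ misses $A_i$ exactly when $b(a)\ne c$ for all $c$ and all $a\in Q_c$. The sets $Q_c$ are then disjoint, so this has probability $(1-\delta)^J$ over $b$. By Jensen's inequality conditioned on $G$, the average probability of a miss is at least
\[
\alpha(w)\,(1-\delta)^{q\,d(w,h)/\alpha(w)}\ge\exp\Big(-\frac{\delta}{1-\delta}-\frac{\lambda+2\delta L}{(1-\delta)^2}\Big).
\]
Here we used $1-\delta\ge e^{-\delta/(1-\delta)}$. The lemma follows because $L\ge1$.
\end{proof}

\paragraph{Reduction.}
Let $q$ be prime. The ground set is $U=[r]\times\Gamma$, and the partition matroid has parts $\{i\}\times\Gamma$, each of capacity one. To sample a scenario, first draw $w$. Identify $\Sigma_w$ with a subset of a smallest possible vector space over $\mathbb F_q$, and let $h$ be a uniformly random affine function into $\mathbb F_q\cong[q]$. The active sets of the $r$ parts are then independent samples of $P(w,h)$, all with the \emph{same} $w$ and $h$. Every scenario is spanning.

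There are polynomially many choices of $(w,h)$, and given one of them the parts are independent. Within a part there are at most $|V|^q$ choices of $v_1,\dots,v_q$. Given these, each element depends on at most one of the independent values $b(a)$. So joint probabilities, and the cost of any given order, can be computed exactly in polynomial time. If $r$ and the sizes of the label sets are constant, then the support has polynomial size and can be listed.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that the game has value $1$. Probe $[r]\times\Gamma_1$, then $[r]\times\Gamma_2$, and so on. By \eqref{eq:complete}, the scenario is certified by the end of block $h(\ell^*(w))$, and this index is uniform in $[q]$. So
\[
\OPT\le r|V|\,\frac{q+1}2=\frac{1+\delta}2\,rq|V|.
\]

Suppose instead that the value is at most $1/(4q^{14}H^2)$, and fix any order. For $\lambda\le qH$, apply Lemma~\ref{lem:sound} with $L=H$ to the $r$ parts of the prefix of length $\min(n,\lfloor\lambda rq|V|\rfloor)$. Let $\mu_i$ be the probability, given $(w,h)$, that this prefix has no active element in part $i$. Given $(w,h)$, the prefix certifies with probability $\prod_i(1-\mu_i)\le(1-\frac1r\sum_i\mu_i)^r$. Hence it fails to certify with overall probability at least
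\[
(1-3\delta)\Pr\Big(Z>\frac{\lambda+3\delta H}{(1-\delta)^2}\Big).
\]
Integrating over $\lambda\in[0,qH]$, the cost of the order divided by $rq|V|$ is at least
\begin{align*}
(1-3\delta)\,\E\min\Big(qH,\big((1-\delta)^2Z-3\delta H\big)_+\Big)
&\ge(1-3\delta)\big((1-\delta)^2H-3\delta H-\E(Z-qH)_+\big)\\
&\ge(1-9\delta)H.
\end{align*}
The last step uses $\E(Z-qH)_+\le\E Z^2/(4qH)\le\delta H$. The two cases differ by a factor of at least $2H(1-10\delta)$.

For (a), choose $q$ large and start from Lemma~\ref{lem:pcp}(a). For (b), start from Lemma~\ref{lem:pcp}(b) and set $r=|\Gamma|^q$. Then $n=|\Gamma|^{q+1}$ is polynomial in $N$, and $H\ge\ln r\ge(1-\delta)\ln n$. Also $H=O(\log N)$, so $(\log N)^{-3}\le1/(4q^{14}H^2)$ for large $N$. The gap is at least $(2-22\delta)\ln n$.
\end{proof}

\subsection{The exact threshold for fixed rank}\label{sec:exact}

The \emph{configuration LP} chooses a doubly stochastic matrix $x$. For each scenario $S$, it also chooses a distribution $\mu_S$ over pairs $(B,\theta)$, where $B\subseteq S$ is a basis and $\theta:B\to[n]$ assigns positions to its elements. It is
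\[
\CLP=\min\sum_Sp_S\,\E_{\mu_S}\max_{e\in B}\theta(e)\qquad\text{s.t.}\qquad\Pr_{\mu_S}\big(e\in B,\ \theta(e)=t\big)\le x_{e,t}\quad\forall S,e,t.
\]
Every order gives a feasible solution of the same cost. Let $\gamma_r$ be the supremum of $\OPT/\CLP$ over explicit instances of rank $r$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For fixed $r$ the LP has polynomial size, and $\CLP\le\OPT\le\gamma_r\CLP$. This gives the estimate.

\emph{Bounds on $\gamma_r$.} Setting $a_{f,t}=\Pr_{\mu_S}(\max\theta\le t)$ for the function $f$ of scenario $S$ gives a solution of \eqref{lp} with the same value. It satisfies \eqref{eq:cover} because $\sum_{e\in B}f_T(e)\ge D_f(T)$ for every basis $B\subseteq S$. So $\gamma_r\le c_r$ by Lemma~\ref{lem:tail}.

For the lower bound, take $r$ parts of size $N$ and capacity one. Independently in each part, let a uniformly random subset of size $N/d$ be active. Put $x_{e,t}=1/(rN)$. Let $\mu_S$ pick a random active element from each part, and give all of them the same uniform position in $[rd]$. This shows $\CLP\le(rd+1)/2$. As $N\to\infty$, any $t$ elements certify with probability at most $(1-(1-1/d)^{t/r})^r+o(1)$, by the AM--GM inequality. Summing over $t$ gives $\liminf_N\OPT\ge r(d-1)H$. Letting $d\to\infty$ yields $\gamma_r\ge2H$.

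\emph{Reduction.} Fix an instance of rank $r$ on a ground set $[m]$ with $\OPT_0/\CLP_0>\gamma_r-\varepsilon$, and a rational optimal solution $(x,\mu)$. Extend $\theta$ to each $e\notin B$ by drawing $\theta(e)=t$ with probability proportional to the slack in constraint $(S,e,t)$. Now $\Pr(\theta(e)=t)=x_{e,t}$ for every $e$ and $t$. Let $q$ be a large common denominator of the entries of $x$. For each $e$, fix a map $t_e:[q]\to[m]$ that takes each value $t$ exactly $qx_{e,t}$ times. Drawing $j_e$ uniformly from $t_e^{-1}(\theta(e))$ defines a distribution $\hat\mu_S$ on $[q]^m$ with uniform marginals.

Build the gadget from a game of Lemma~\ref{lem:pcp}(a) with $s=1/(4q^{14})$. The new matroid has ground set $[m]\times\Gamma$, where the elements of $\{e\}\times\Gamma$ are parallel copies of $e$. Its rank is still $r$. To sample a scenario, draw $S$ from the fixed instance and draw $w$. Independently for each $a\in\Sigma_w$, draw $(h_e(a))_{e\in[m]}$ from $\hat\mu_S$. For $e\in S$, the active copies of $e$ are an independent sample of $P(w,h_e)$. For $e\notin S$, no copy is active. All scenarios are spanning, and the support has polynomial size.

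\emph{Completeness.} If the value is $1$, probe the sets $\{e\}\times\Gamma_j$ in non-decreasing order of $t_e(j)$. Exactly $q$ pairs $(e,j)$ have each value of $t_e(j)$. By \eqref{eq:complete}, each $e\in S$ has an active copy among the first $q|V|\,t_e(h_e(\ell^*(w)))$ probes. The vector $(t_e(h_e(\ell^*(w))))_e$ is distributed as $\theta$, so the cost is at most $q|V|\,\CLP_0$.

\emph{Soundness.} Suppose that the value is at most $s$, and fix any order. Let $q|V|\,y_e(\tau)$ be the number of copies of $e$ among the first $\tau q|V|$ probes, interpolated linearly. Then $y$ is a schedule on $[m]$ in the sense of Section~\ref{sec:round}. Let $\tau_S$ be the time at which its arrivals certify a random scenario $S$ of the fixed instance.

Fix $\tau\le\Lambda\le q$ and $S$, and apply Lemma~\ref{lem:sound} with $L=1$ to each $e\in S$ separately. Except with probability $3m\delta$ over $w$ and the $h_e$, the first $\lfloor\tau q|V|\rfloor$ probes miss the active copies of each $e$ with probability at least
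\[
\exp\big(-(y_e(\tau)+3\delta)/(1-\delta)^2\big)\ge\exp(-y_e(\tau))-O(\delta).
\]
These misses are conditionally independent. In the schedule $y$, the elements are absent at time $\tau$ independently, with probabilities $\exp(-y_e(\tau))$. Coupling the two, the prefix fails to certify with probability at least $\Pr(\tau_S>\tau)-O(m\delta)$. So the order costs at least $q|V|\,(\E\min(\tau_S,\Lambda)-O(m\delta\Lambda))$. On the other hand, Lemma~\ref{lem:wald} and Markov's inequality give
\[
\OPT_0\le\E\min(\tau_S,\Lambda)+m\Pr(\tau_S>\Lambda)\le(1+m/\Lambda)\,\E\min(\tau_S,\Lambda).
\]
Choosing first $\Lambda$ and then $q$ large makes the gap between the two cases exceed $\gamma_r-\varepsilon$.
\end{proof}

\section{Adaptive approximation for Graph and Hypergraph Probing}\label{sec:gp}

We now prove Theorem~\ref{thm:gp}. Delete the isolated vertices and those with $p_v=0$, keeping all edges. Let $\deg_v$ be the degree of $v$.

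\subsection{Algorithm}

Algorithm~\ref{alg:gp} maintains a set $W$ of \emph{settled} vertices and a price for every vertex. Each round raises the prices of the unsettled vertices until one of them reaches $1$. That vertex becomes a \emph{seed}, and we explore from it as in the procedures \textsc{ProbeVertex} and \textsc{ProbeLatent} of \cite{GMS26}. Prices are never reset.

\begin{algorithm}[ht]
\caption{\textsc{PricedExploration} (halts as soon as $k$ active edges have been found)}\label{alg:gp}
\begin{algorithmic}[1]
\State $W\gets\emptyset$; set all prices to $0$
\For{round $t=1,2,\dots$, while $W\ne V$}
\State let $W_t=W$, and let $k_t$ be the number of active edges still needed
\State let $\omega_{t,v}=\min(\deg_v,k_t)$ for $v\notin W$
\State add $\theta_tp_v\omega_{t,v}$ to the price of each $v\notin W$, for the least $\theta_t\ge0$ that makes one of them $1$
\State let the seed $v_t$ be the first such vertex; add it to $W$ and to an empty queue
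\While{the queue is not empty}
\State remove a vertex $v$ from the queue
\While{$v$ lies in an unprobed edge $e$ and in no probed inactive edge}
\State probe $e$; if it is active, add the vertices of $e\setminus W$ to the queue
\State $W\gets W\cup e$
\EndWhile
\EndWhile
\EndFor
\State probe all remaining edges
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

Between rounds, each settled vertex either lies in an inactive edge or has had all its edges probed. So two invariants hold between rounds:
\begin{enumerate}
\item[(I1)] Every probed edge is contained in $W$.
\item[(I2)] Every unprobed active edge contains a vertex $v\notin W$ with $Y_v=1$.
\end{enumerate}
Let $A$ be the set of seeds. Fix a deterministic optimal policy. Let $C^*$ be its number of probes, and let $A^*$ be the union of the edges that it probes. Thus $|A^*|\le\rho C^*$.

\begin{lemma}\label{lem:probes}
In every realization, Algorithm~\ref{alg:gp} makes at most $|A|+\rho C^*$ probes.
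\end{lemma}

\begin{proof}
If fewer than $k$ edges are active, then $C^*=|E|$ and the claim is clear. Otherwise $C^*\ge k$, and by (I2) the algorithm halts before its last line. It probes $k$ active edges, each of which adds at most $\rho-1$ vertices to the queue. Each queued vertex causes at most one inactive probe. The total is at most $k+|A|+(\rho-1)k$.
\end{proof}

To bound $|A|$, we compare the active vertices that the two policies reach from a given round onward.

\begin{lemma}\label{lem:pointwise}
In every realization and every round $t$,
\[
\sum_{v\in A\setminus W_t}Y_v\,\omega_{t,v}\le2\sum_{v\in A^*\setminus W_t}Y_v\,\omega_{t,v}.
\]
\end{lemma}

\begin{proof}
If fewer than $k$ edges are active, then $A^*=V$ and we are done. Otherwise the optimal policy probes $k$ active edges, and at least $k_t$ of them are unprobed by our algorithm at the start of round $t$. By (I2), $\sum_{v\in A^*\setminus W_t}Y_v\deg_v\ge k_t$. This remains true when each degree is truncated at $k_t$, so the right side is at least $2k_t$.

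The left side runs over the seeds of rounds $t,t+1,\dots$. Consider such a seed with $Y_v=1$ in a round other than the last. By (I1), none of its edges was probed before its round. All of them are active, so all are probed in its round. The degrees of these seeds therefore sum to less than $k_t$. The seed of the last round contributes at most $k_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gp}]
Let $\zeta_v=\sum_{t:v\notin W_t}\theta_t\omega_{t,v}$. The final price of $v$ is $p_v\zeta_v$. It is at most $1$, and it equals $1$ for seeds.

Fix all variables other than $Y_v$. The run does not depend on $Y_v$ until $v$ becomes a seed or an edge containing $v$ is selected for probing. Either event settles $v$ or ends the run, whatever the outcome. Hence $\zeta_v$ and the event $v\in A$ are determined by the other variables. The same is true of the event $v\in A^*$. We may therefore exchange $p_v$ and $Y_v$ inside the following expectations:
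\begin{align*}
\E|A|=\E\sum_{v\in A}p_v\zeta_v&=\E\sum_t\theta_t\sum_{v\in A\setminus W_t}Y_v\,\omega_{t,v}\\
&\le2\,\E\sum_t\theta_t\sum_{v\in A^*\setminus W_t}Y_v\,\omega_{t,v}=2\,\E\sum_{v\in A^*}p_v\zeta_v\le2\,\E|A^*|\le2\rho\,\E C^*.
\end{align*}
The first inequality is Lemma~\ref{lem:pointwise}. By Lemma~\ref{lem:probes}, the cost of the algorithm is at most $3\rho\,\E C^*$.
\end{proof}

\begin{thebibliography}{BDHL26}

\bibitem[ACN22]{ACN22}
H.~Al-Thani, Y.~Cui, and V.~Nagarajan. Minimum cost adaptive submodular cover. arXiv:2208.08351, 2022.

\bibitem[AG11]{AG11}
Y.~Azar and I.~Gamzu. Ranking with submodular valuations. SODA, 2011.

\bibitem[BBFT21]{BBFT21}
N.~Bansal, J.~Batra, M.~Farhadi, and P.~Tetali. Improved approximations for min sum vertex cover and generalized min sum set cover. SODA, 2021.

\bibitem[BDHL26]{BDHL26}
E.J.R.~Brody, H.~Diwan, L.~Hellerstein, and T.~Lidbetter. On extensions of the unanimous vote problem. arXiv:2609.36508, 2026.

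\bibitem[BGK10]{BGK10}
N.~Bansal, A.~Gupta, and R.~Krishnaswamy. A constant factor approximation algorithm for generalized min-sum set cover. SODA, 2010.

\bibitem[BK09]{BK09}
N.~Bansal and S.~Khot. Optimal long code test with one free bit. FOCS, 2009.

\bibitem[BZ26]{BZ26}
A.~Bhangale and Y.~Zhang. A 4.509-approximation algorithm for generalized min sum set cover. arXiv:2605.10031, 2026.

\bibitem[CCPV07]{CCPV07}
G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak. Maximizing a submodular set function subject to a matroid constraint. IPCO, 2007.

\bibitem[CFLP00]{CFLP00}
R.D.~Carr, L.K.~Fleischer, V.J.~Leung, and C.A.~Phillips. Strengthening integrality gaps for capacitated network design and covering problems. SODA, 2000.

\bibitem[DHK16]{DHK16}
A.~Deshpande, L.~Hellerstein, and D.~Kletenik. Approximation algorithms for stochastic submodular set cover with applications to Boolean function evaluation and min-knapsack. \emph{ACM Transactions on Algorithms}, 12(3), 2016.

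\bibitem[DS14]{DS14}
I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. STOC, 2014. arXiv:1305.1979.

\bibitem[Fei98]{Fei98}
U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{Journal of the ACM}, 45(4):634--652, 1998.

\bibitem[FK00]{FK00}
U.~Feige and J.~Kilian. Two-prover protocols: low error at affordable rates. \emph{SIAM Journal on Computing}, 30(1):324--346, 2000.

\bibitem[FLT04]{FLT04}
U.~Feige, L.~Lov\'asz, and P.~Tetali. Approximating min sum set cover. \emph{Algorithmica}, 40:219--234, 2004.

\bibitem[GL20]{GL20}
A.~Gupta and R.~Levin. The online submodular cover problem. SODA, 2020.

\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem[GMS26]{GMS26}
R.~Ghuge, J.~Moondra, and M.~Singh. Stochastic function certification with correlations. arXiv:2604.02611, 2026.

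\bibitem[Rag08]{Rag08}
P.~Raghavendra. Optimal algorithms and inapproximability results for every CSP? STOC, 2008.

\bibitem[Raz98]{Raz98}
R.~Raz. A parallel repetition theorem. \emph{SIAM Journal on Computing}, 27(3):763--803, 1998.

\bibitem[SXZ26]{SXZ26}
X.~Sheng, C.~Xu, and R.~Zhang. A tight 4-approximation for generalized min-sum set cover via bidirectional kernel rounding. arXiv:2612.46663.

\bibitem[Wol82]{Wol82}
L.A.~Wolsey. An analysis of the greedy algorithm for the submodular set covering problem. \emph{Combinatorica}, 2(4):385--393, 1982.

\end{thebibliography}

\appendix

\section{Omitted proofs from Section~\ref{sec:na}}

\subsection{Proof of Lemma~\ref{lem:solve}}\label{app:solve}

Assume $\varepsilon<1$. Since $\OPT\ge1$ and $c_r\le4H$, it suffices to obtain expected cost $c_r\OPT+O(c_r\varepsilon)$ and then rescale $\varepsilon$.

\paragraph{Sampling.}
Draw $O(n^3\varepsilon^{-2}\log(2n/\varepsilon))$ functions from $p$. Cover times lie in $[1,n]$. By Hoeffding's inequality and a union bound, with probability at least $1-\varepsilon/n$ each of the $n!$ orders has empirical cost within $\varepsilon$ of its true cost. The failure event adds at most $\varepsilon$ to the expected cost. So we may replace $p$ by the empirical distribution, after which \eqref{lp} has polynomially many variables.

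\paragraph{Approximate feasibility suffices.}
Let $\Lambda$ be the least multiple of $\varepsilon$ that is at least $4Hn^2/\varepsilon$, and let $\eta=\varepsilon/\Lambda$. Call $(x,a)$ \emph{acceptable} if it satisfies \eqref{eq:mono} and \eqref{eq:ds}, and $\nu_f(\tau)\le\eta$ for all $f$ in the support and all $\tau\in\{\varepsilon,2\varepsilon,\dots,\Lambda\}$. For such a point, Lemma~\ref{lem:tail} and $m_f\le n$ give
\begin{align*}
\E\min(\tau_f,\Lambda)&\le\varepsilon+\varepsilon\sum_{i=1}^{\Lambda/\varepsilon}\Pr(\tau_f>i\varepsilon)\le c_rm_f+2\varepsilon,\\
n\Pr(\tau_f>\Lambda)&\le n\,c_rm_f/\Lambda+n\eta\le2\varepsilon.
\end{align*}
By Lemma~\ref{lem:wald}, the expected cover time of $f$ is at most $c_rm_f+4\varepsilon$.

\paragraph{Finding an acceptable point.}
For $B=\varepsilon,2\varepsilon,\dots$, run the ellipsoid method for rational polyhedra \cite{GLS88} on the constraints of \eqref{lp} together with $\sum_fp_fm_f\le B$. At a queried point, first check all constraints other than \eqref{eq:cover}. Then, for each $f$ and each $\tau$ in the grid, sample $\lceil\kappa/\eta\rceil$ chains as in the definition of $\nu_f(\tau)$, where $\kappa$ is a parameter. Check \eqref{eq:cover} on the at most $n+1$ sets of each chain. Return a violated constraint if one is found. Otherwise stop and output the point.

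Every cut is a true constraint of polynomial bit length. So each run, in polynomial time, either outputs a point or proves infeasibility. Hence a point is output for some $B\le\OPT+\varepsilon$. A point that is not acceptable passes the test with probability at most $e^{-\kappa}$. For a polynomially large $\kappa$, a union bound over the queries shows that the output is acceptable except with probability $\varepsilon/n$. The expected cost is therefore $c_r\OPT+O(c_r\varepsilon)$.

The orders and chains depend only on comparisons among the scaled clocks and fixed thresholds. Computing these to polynomially many bits changes the outcome with exponentially small probability. \qed

\subsection{Proof of Lemma~\ref{lem:normal}}\label{app:normal}

First replace each $v\in V$ by as many copies as its degree. To sample an edge, sample an old edge and a uniform copy of its endpoint in $V$. This gives (i). A labeling of the copies is a randomized labeling of the old game, so the value is unchanged.

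Next we hide the vertex $v$ among dummy vertices, in the manner of \cite{FK00}. The new vertex sets are $V^M$ and $[M]\times W$. To sample an edge, draw $i\in[M]$ uniformly, draw an old edge $(v_i,w)$, and draw the other coordinates independently and uniformly from $V$. The new edge joins $(v_1,\dots,v_M)$ to $(i,w)$. A tuple of vertices takes a tuple of labels, and the new map applies the old one to the $i$th label. Property (i) and value $1$ are preserved. Fixing $i$ and the other coordinates turns a new labeling into an old one, so the value does not increase. For $F:V^M\to\R$, the functions $\E[F\mid v_i]-\E F$ are the orthogonal projections of $F-\E F$ onto $M$ mutually orthogonal subspaces. By Jensen's and Bessel's inequalities,
\[
\Var\big(\E[F\mid i,w]\big)\le\frac1M\sum_{i=1}^M\Var\big(\E[F\mid v_i]\big)\le\frac{\Var(F)}M.
\]
This is (ii).

Finally we delete labels, writing $v$ and $w$ for vertices of the new game. Delete a label of $v$ if some incident map is undefined on it, or if two parallel edges map it to different labels. Then repeatedly delete any label of a vertex $w$ that has no preimage at some neighbor, together with all labels that map to it. These steps do not increase the value or change the edge distribution. They never delete a label used by a labeling that satisfies all edges. So if a label set becomes empty, the value was less than $1$. Otherwise parallel edges now carry the same map and can be merged, which gives (iii). \qed

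\end{document}
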